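\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A Short Proof of Correct Consensus for Asynchronous\\ Learning in Sparse Expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit a model of social learning in which individuals hold noisy private signals about a ground truth, speak in random order, and repeat the majority opinion of those neighbors who have already spoken. Feldman, Immorlica, Lucier and Weinberg proved that on a bounded-degree graph with good enough expansion, everyone ends up correct with high probability. We give a short proof of their theorem that imports nothing beyond textbook facts and the Azuma--Hoeffding inequality. The proof also needs less expansion, and it improves the failure probability from $O((\ln\ln n)^{-2})$ to $e^{-\Omega(n)}$.
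\end{abstract}

\section{Introduction}

Suppose that the members of a community face a yes-or-no question, and that each has a private hunch that is slightly more likely to be right than wrong. A secret ballot would almost certainly find the right answer. A conversation might not. Those who speak early sway those who speak later, and a few early mistakes can be repeated until everyone has adopted them. Whether such a cascade occurs depends on who listens to whom.

Feldman, Immorlica, Lucier and Weinberg~\cite{FILW} introduced a clean model of this situation. Each of $n$ individuals in a network has an independent signal that is correct with probability $1/2+\delta$. Everyone begins in silence. At each step a random individual announces the majority of her neighbors' current announcements, using her own signal in case of a tie. Their main theorem says that if the degrees are bounded and the network is a $\lambda$-expander with $\lambda\le\delta/6$, then the process ends in a correct consensus with probability $1-O(1/(\delta\ln\ln n)^2)$. The purpose of this paper is to give a simpler proof, which turns out to yield more.

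\vspace{0.1in}
{\bf Theorem (Informal):} On a bounded-degree $\lambda$-expander with $\lambda\le\delta/3$, the probability of not ending in a correct consensus is exponentially small in $n$.
\vspace{0.1in}

\paragraph*{Our Techniques}
We keep the two-stage plan of~\cite{FILW}: sparsity produces a correct majority in linear time, and expansion turns that majority into a consensus. Throughout, we follow a single number $Y_t$, the total degree of the nodes that are wrong or silent at time $t$. Three short arguments replace most of the original proof.

\begin{itemize}
\item \emph{Expectation.} The original proof imports a theorem on odd monotone Boolean functions. We observe that two disjoint sets of wrong signals cannot both mislead the same node, and finish with Katona's circle argument.

\item \emph{Concentration.} This is the longest part of the original proof. It traces dependencies backward in time, controls their growth by sums of geometric variables, bounds pairwise covariances, and treats silent nodes separately. We need none of these steps. If one random choice is altered, the expected number of affected nodes grows by a factor of at most $1+d/n$ per step, where $d$ is the maximum degree. After linearly many steps it is still a constant, so Azuma--Hoeffding applies to $Y_t$ directly.

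\item \emph{Consensus.} The original proof develops an estimate for biased random walks and applies it on a ladder of overlapping intervals. We check that $2^{Y_t/d}$ is a supermartingale while the correct majority lasts, and stop it once.
\end{itemize}

\subsection{Related Work}

The closest work is~\cite{FILW}, to which the model, the theorem and the division into two stages are due. We know of no other proof of the theorem. It builds on the study of synchronous majority dynamics by Mossel, Neeman and Tamuz~\cite{MNT}, who supplied the inequality for Boolean functions mentioned above and showed that expansion amplifies a majority. Our Lemma~\ref{lem:expansion} is their amplification step, in the form used in~\cite{FILW}, with the expander mixing lemma replaced by the eigenvalue computation behind it.

Later work on the asynchronous model has turned to other networks. Bahrani, Immorlica, Mohan and Weinberg~\cite{BIMW} obtain a correct majority on preferential attachment trees and on balanced trees. Their first stage again uses the Boolean inequality and near-independence of pairs of nodes. Mohan and Pra{\l}at~\cite{MP} obtain a correct consensus on sparse connected binomial random graphs, by an analysis that exposes the random edges gradually. A course report by Collina and Zuo~\cite{CZ} studies consensus on regular expanders of unrestricted degree.

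The tools we use are not new; our contribution is to show that they suffice. The second half of the proof of Lemma~\ref{lem:bias} is the known proof of the biased Erd\H{o}s--Ko--Rado theorem by Katona's circle method~\cite{Katona}; see Dinur and Friedgut~\cite{DF} and Filmus~\cite{Filmus}. Bounding martingale increments by a coupling is a standard route to concentration for Markov chains; see Luczak~\cite{Luczak}. Exponential supermartingales are the classical treatment of gambler's ruin and of processes with drift~\cite{Hajek}, and they appear in the analysis of asynchronous $3$-majority by Cooper, Mallmann-Trenn, Radzik, Shimizu and Shiraga~\cite{CMRSS}.

\section{Model and Preliminaries}
\label{sec:prelim}

Let $G=(V,E)$ be a graph on $n$ nodes. As is implicit in~\cite{FILW}, no node is isolated. We write $N(v)$ for the neighborhood of $v$ and $d(v)$ for its degree. The \emph{volume} of $S\subseteq V$ is $\Vol(S)=\sum_{v\in S}d(v)$, and we put $m=\Vol(V)\ge n$.

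Call the correct opinion red and the incorrect one blue, and fix $0<\delta\le1/2$. The nodes receive independent signals, each red with probability $1/2+\delta$ and blue otherwise. At time $0$ all nodes are uncolored. At each time $t\ge1$ a uniformly random node $v_t$ is chosen, independently of the signals and of the other choices. It takes the color held by the majority of its colored neighbors, or the color of its signal if red and blue are tied. The process \emph{terminates in a red consensus} if at some time all nodes are red; no color can change after that.

Let $S_t$ be the set of nodes that are blue or uncolored at time $t$, and let
\[ Y_t=\Vol(S_t). \]

\begin{definition}[Expansiveness]
Let $M$ be the $V\times V$ matrix with $M(u,v)=1/\sqrt{d(u)d(v)}$ for adjacent $u,v$, and zeros elsewhere. We call $G$ a $\lambda$-expander if, apart from the largest, every eigenvalue of $M$ has absolute value at most $\lambda$.
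\end{definition}

The matrix $M$ is symmetric and fixes the vector $w(v)=\sqrt{d(v)}$. So in a $\lambda$-expander with $\lambda<1$,
\begin{equation}\label{eq:spectral}
\|Mx\|\le\lambda\|x\|\qquad\text{for all }x\perp w.
\end{equation}

We also use the Azuma--Hoeffding inequality~\cite{Azuma,Hoeffding}: if $W_0,\dots,W_k$ is a martingale with $|W_i-W_{i-1}|\le L$ for all $i$, then $\Pr[W_k-W_0\ge a]\le \exp(-a^2/(2kL^2))$ for every $a>0$.

\section{Examples}
\label{sec:examples}

Two examples from~\cite{FILW} show why both sparsity and expansion are assumed. The proof does not use them.

\paragraph{Complete Graphs}
The complete graph is a $\frac1{n-1}$-expander, but every announcement repeats the first one. The outcome is a blue consensus with probability $1/2-\delta$. Hence any bound on the failure probability has to depend on the maximum degree.

\paragraph{Cycle Graphs}
On a long cycle, fix two adjacent nodes. With probability $(1/2-\delta)^2/6$, both have blue signals and both speak before either of their two outside neighbors. They then stay blue forever. Hence bounded degree is not enough.

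\section{Majority and Consensus}
\label{sec:main}

\begin{theorem}\label{thm:main}
If $G$ is a $\lambda$-expander of maximum degree at most $d$ and $\lambda\le\delta/3$, then the process terminates in a red consensus with probability at least
\[ 1-2\exp\left(-(\delta/6)^{8d}\,n\right). \]
\end{theorem}

For fixed $d$ and $\delta$ this plainly implies Theorem~1 of~\cite{FILW}. Corollary~\ref{cor:original} records that it does so even if $\delta$ varies with $n$.

The proof revolves around the threshold
\[ h=\left(\frac12-\frac\delta2\right)m. \]
Proposition~\ref{prop:majority} shows that after linearly many steps, $Y_t$ is very likely to be well below $h$. Proposition~\ref{prop:consensus} shows that from there it is very likely to reach $0$ without ever exceeding $h$. The first uses only the degree bound; expansion enters in the second.

\subsection{Low Degree and Correctness}

\subsubsection{Bounding the expectation}

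On any graph, a node's announcement is at least as reliable as its signal.

\begin{lemma}\label{lem:bias}
For every node $v$ and time $T$, the probability that $v$ is blue at time $T$ is at most $q=1/2-\delta$.
\end{lemma}

\begin{proof}
Fix the choices $v_1,\dots,v_T$. Call $A\subseteq V$ \emph{bad} if $v$ is blue at time $T$ when $A$ is the set of nodes with blue signals.

We first show that disjoint sets $A,A'$ cannot both be bad. Run the process from each of them. The two runs always have the same colored nodes. Suppose that some node becomes blue in both runs, and let $u$ be the first to do so. Just before this update, the blue neighbors of $u$ in the two runs form disjoint sets, each containing at least half of its colored neighbors. So each contains exactly half, and $u$ follows its signal in both runs. Then $u\in A\cap A'$, a contradiction.

Now place the nodes independently and uniformly on the circle $\mathbb{R}/\mathbb{Z}$, and let $A_x$ be the set of nodes in the arc $[x,x+q)$. For each $x$, the set $A_x$ is distributed as the set of nodes with blue signals. The probability we want is therefore the expected measure of
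\[ \Theta=\{x: A_x\text{ is bad}\}. \]
We claim that this measure never exceeds $q$. If $\Theta$ is nonempty, take $x_0\in\Theta$. Any two bad sets meet, so $\Theta\subseteq[x_0-q,x_0+q)$. Split this arc into the pairs $\{x,x+q\}$ with $x\in[x_0-q,x_0)$. As $2q\le1$, the sets $A_x$ and $A_{x+q}$ are disjoint, so $\Theta$ contains at most one point of each pair. The claim follows.
\end{proof}

\subsubsection{Bounding the deviation}

Over a linear number of steps, no single random choice has much effect on average.

\begin{lemma}\label{lem:deviation}
Suppose that $G$ has maximum degree at most $d$. For every time $T$ and every $a>0$,
\[ \Pr[Y_T\ge\E[Y_T]+a]\le\exp\left(-\frac{a^2}{8d^2(n+T)\,e^{2dT/n}}\right). \]
\end{lemma}

\begin{proof}
The value $Y_T$ is a function of $n+T$ independent inputs: the $n$ signals, followed by $v_1,\dots,v_T$. Let $W_i$ be its conditional expectation given the first $i$ inputs. By Azuma--Hoeffding, it suffices to show that $|W_i-W_{i-1}|\le 2de^{dT/n}$.

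Fix the first $i-1$ inputs and two possible values of input $i$. Run the process once with each value, using the same random later inputs in both runs. Let $D_t$ be the set of nodes whose signal or color at time $t$ differs between the runs. If input $i$ is a signal, then $|D_0|\le1$. If it is $v_s$, then $|D_s|\le2$. From then on, a node can join $D_t$ only if it is chosen while it has a neighbor in $D_t$. At most $d|D_t|$ nodes have such a neighbor, so
\[ \E|D_{t+1}|\le(1+d/n)\,\E|D_t|. \]
Thus $\E|D_T|\le2e^{dT/n}$. The two values of $Y_T$ differ by at most $d|D_T|$, so the two values of $W_i$ differ by at most $2de^{dT/n}$. Since $W_{i-1}$ is the average of $W_i$ over input $i$, this gives the required bound.
\end{proof}

\begin{proposition}\label{prop:majority}
Suppose that $G$ has maximum degree at most $d$. Let $K=6/\delta$ and $T=\lceil n\ln K\rceil$. Then
\[ \Pr[Y_T>h-m/K]\le\exp(-n/K^{8d}). \]
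\end{proposition}

\begin{proof}
A given node is uncolored at time $T$ with probability $(1-1/n)^T\le\delta/6$. Together with Lemma~\ref{lem:bias}, this gives $\E[Y_T]\le(1/2-5\delta/6)m=h-2m/K$. Apply Lemma~\ref{lem:deviation} with $a=m/K\ge n/K$. Since $K\ge12$ and $T\le2n\ln K$, we have $8d^2\le K^d$, $n+T\le Kn$ and $e^{2dT/n}\le K^{4d}$. The fraction in the exponent is therefore at least $n/K^{5d+3}\ge n/K^{8d}$.
\end{proof}

\subsection{Expansion and Consensus}

In this subsection $G$ satisfies the hypotheses of Theorem~\ref{thm:main}. For $S\subseteq V$, let $S'$ be the set of nodes that have at least half of their neighbors in $S$. A node outside $S_t'$ has a strict majority of red neighbors, so it will be red if it is chosen at time $t+1$.

\begin{lemma}\label{lem:expansion}
If $\Vol(S)\le h$, then $\Vol(S')\le\Vol(S)/2$.
\end{lemma}

\begin{proof}
Put $s=\Vol(S)/m\le1/2-\delta/2$ and $x(v)=\sqrt{d(v)}\,(\one_S(v)-s)$. Then $x\perp w$ and $\|x\|^2=(1-s)\Vol(S)$. For $v\in S'$,
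\[ (Mx)(v)=\sqrt{d(v)}\left(\frac{|N(v)\cap S|}{d(v)}-s\right)\ge\frac\delta2\sqrt{d(v)}. \]
By~\eqref{eq:spectral}, $\frac{\delta^2}{4}\Vol(S')\le\|Mx\|^2\le\frac{\delta^2}{9}\Vol(S)$, and $4/9<1/2$.
\end{proof}

\begin{proposition}\label{prop:consensus}
Fix any signals, and start the process from any coloring in which the blue and uncolored nodes have total volume $y$. The probability that it does not terminate in a red consensus is at most $2^{(y-h)/d}$.
\end{proposition}

\begin{proof}
Restart the clock so that $Y_0=y$, and let $\tau$ be the first time at which $Y_t=0$ or $Y_t>h$. Condition on the history up to a time $t<\tau$, and write $S=S_t$ and $v=v_{t+1}$. The volume $Y_t$ can rise only if $v\in S'\setminus S$, and then by at most $d(v)$. It falls by $d(v)$ if $v\in S\setminus S'$. By convexity, $2^z\le1+z$ and $2^{-z}\le1-z/2$ for $z\in[0,1]$. So in every case
\[ 2^{(Y_{t+1}-Y_t)/d}\le1+\frac{d(v)}{d}\left(\one_{S'}(v)-\frac12\one_S(v)\right). \]
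The average of the right side over $v$ is $1+\frac{1}{nd}\left(\Vol(S')-\frac12\Vol(S)\right)$, which is at most $1$ by Lemma~\ref{lem:expansion}. Hence $2^{Y_t/d}$, stopped at $\tau$, is a bounded supermartingale.

The time $\tau$ is almost surely finite. Indeed, before $\tau$, Lemma~\ref{lem:expansion} provides a node of $S_t\setminus S_t'$, and choosing it removes it from $S_t$. At most $n$ such choices in a row empty $S_t$. So from any state, $\tau$ arrives within $n$ steps with probability at least $n^{-n}$.

Optional stopping now gives $\E[2^{Y_\tau/d}]\le2^{y/d}$, and so $\Pr[Y_\tau>h]\le2^{(y-h)/d}$ by Markov's inequality. In the remaining case $Y_\tau=0$, which is a red consensus.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $K$ and $T$ from Proposition~\ref{prop:majority}. Condition on the signals and the first $T$ choices, and apply Proposition~\ref{prop:consensus} whenever $Y_T\le h-m/K$. The total failure probability is at most
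\[ \exp(-n/K^{8d})+2^{-m/(Kd)}\le2\exp(-n/K^{8d}). \qedhere \]
\end{proof}

Finally, we recover the bound as it is stated in~\cite{FILW}, where $d$ is a constant absorbed in the $O(\cdot)$.

\begin{corollary}\label{cor:original}
Under the hypotheses of Theorem~\ref{thm:main}, the failure probability is $O\big(d^2/(\delta\ln\ln n)^2\big)$, with an absolute implied constant.
\end{corollary}

\begin{proof}
There is nothing to prove if $d/\delta\ge\ln\ln n$. Otherwise $d$ and $1/\delta$ are both less than $\ln\ln n$. For $n$ beyond an absolute constant we then have $(\delta/6)^{8d}\ge n^{-1/2}$, and the failure probability is at most $2e^{-\sqrt n}\le(\ln\ln n)^{-2}$.
\end{proof}

\section{Conclusion}

Correct consensus on sparse expanders rests on three facts. No announcement is less reliable than a signal. Over linearly many steps, altering one random choice affects a bounded number of nodes in expectation. And once the correct opinion has a clear lead, $2^{Y_t/d}$ is a supermartingale for as long as the lead lasts.

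The exponential dependence on $d$ in Theorem~\ref{thm:main} comes only from Lemma~\ref{lem:deviation}, where we allow a disagreement to spread to every neighbor of an affected node. Majority updates should usually absorb a disagreement, and a proof of this could extend the theorem to much larger degrees. Our argument does not address the conjectures of~\cite{FILW} that sparsity alone yields a correct final majority and that expansion alone yields a consensus.

\end{document}
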